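\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\g{\mathfrak g}
\def\tor{\mathfrak t}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Strong approximation of random walks in alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusion coefficients define random walks in an alcove. Defosseux has shown that these walks converge in distribution to the radial part of a Brownian motion on a compact Lie group. We prove that the two processes can be coupled so that, during $N$ steps, their distance is at most a constant times $\log N$ step lengths, up to an exponential tail. One coupling works for all $N$. The constant depends only on the Lie algebra, and not on the level, the increment or the starting point. A matching lower bound holds for every coupling. In particular, the exact rate of convergence in Defosseux's theorem is $\log n/\sqrt n$.
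\end{abstract}
\maketitle

\section{Introduction}
Since the work of Ph.\ Biane \cite{Biane}, it has been known that tensor products of representations produce random walks in a Weyl chamber. M.\ Defosseux \cite{Def} replaced the tensor product by the level $k$ fusion product and obtained random walks in an alcove. They include most of the classical reflectable walks, conditioned to stay in the alcove. Her main limit theorem \cite[theorem 8.1]{Def} concerns the walk with a fixed increment $\gamma$, started from the origin. After diffusive scaling, it converges in distribution, as $k\to\infty$, to the radial part of a Brownian motion on the corresponding compact group. The proof uses characters and tightness, and gives no rate.

Subsequent work deals with type $A$, where the model is one of non-colliding particles on a circle. Guilhot, Lecouvey and Tarrago \cite{GLT} consider random and time dependent increments. For the law at a single time of order $k^2$, they prove a local limit theorem and a bound of order $\log k/k$ in the $1$-Wasserstein distance. Offret \cite{Offret} proves a functional limit theorem for the symmetric model. Ben-Hamou and Tarrago \cite{BT} establish a cutoff when the number of particles grows. We know of no rate for the trajectories, in any type.

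For sums of independent variables, the optimal form of the invariance principle is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, extended to vectors by Zaitsev \cite{Zaitsev}. We prove its counterpart in an alcove, for every simple Lie algebra $\g$. Let $(\Lambda_n)$ be the walk of level $k$ with increment $\gamma\neq0$, started from any point. Its steps, seen in the unit alcove, have size
$$\eps=\frac{1}{k+h^\vee}\Big(\frac{(\gamma\vert\gamma+2\rho)}{\dim\g}\Big)^{1/2}.$$
Theorem \ref{main} couples the walk with the radial Brownian motion $(a_t)$ so that, for all $N\ge2$ and $u\ge0$,
$$\P\Big(\sup_{t\le N}\Big\vert\frac{\Lambda_{[t]}+\rho}{k+h^\vee}-a_{\eps^2t}\Big\vert>C\eps(\log N+u)\Big)\le e^{-u},$$
where $C$ depends only on $\g$. Theorem \ref{lower} shows that neither the logarithm nor the exponential tail can be improved, up to the point where the error reaches the order of the diameter of the alcove. Thus the theorem of \cite{Def} holds with the exact rate $\log k/k$ on path space, and it extends to increments which grow with the level as long as $\vert\gamma\vert=o(k)$. We do not study the dependence on the rank, nor the time dependent increments allowed in \cite{GLT}.

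For the walk in a Weyl chamber started from the origin, such a coupling follows from Zaitsev's theorem, because the walk is a Pitman transform of a free walk \cite{BBO} and this transform is Lipschitz. No such representation seems to be available for fusion walks. We use instead the method of Kurtz \cite{Kurtz}, which writes a jump process in terms of independent time changed L\'evy processes and approximates each of them. As in Prodhomme \cite{Prodhomme}, the coupling is renewed periodically in order to reach long times. Here the drift is singular on the walls, so that the usual Gronwall argument fails, and time is discrete. Three observations overcome this. The time changes can be chosen to depend on the path only through its integrated drift. The integrated drift is a Lipschitz function of the noise, uniformly in time, because the drift is a monotone combination of roots. Finally, a second application of Zaitsev's theorem removes the Poissonization of time.

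Section \ref{SU2} outlines the argument for $SU(2)$. Section \ref{Notations} fixes the notations and states the tools that we borrow. Section \ref{Fusion} collects the properties of the Markov kernel, and section \ref{Radial} those of the radial Brownian motion. In section \ref{Walls} we bound the time that both processes spend near the walls. The two theorems are stated and proved in section \ref{Strong}, and their consequences are given in section \ref{Applications}.

\section{The case of $SU(2)$}\label{SU2}
This section is only a guide, and the proofs do not rely on it. Let $\kappa=k+2$. After a shift by one, the walk associated to the two dimensional representation of $SU(2)$ lives on $\{1,\dots,\kappa-1\}$. It jumps from $x$ to $x\pm1$ with probability
$$\tfrac12(1\pm v(x)),\qquad v(x)=\tan(\pi/\kappa)\cot(\pi x/\kappa).$$
The radial Brownian motion, on the same scale, solves $dZ_t=dB_t+\frac\pi\kappa\cot(\frac{\pi}{\kappa}Z_t)\,dt$ in $(0,\kappa)$. Our theorem says that the two can be kept at distance $O(\log N)$ during $N$ steps, whatever $\kappa$ is.

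Let the walk jump at the times of a Poisson process of rate one. It can then be written
$$\tilde X_t=x+U_+\Big(\frac{t+I_t}2\Big)-U_-\Big(\frac{t-I_t}2\Big),\qquad I_t=\int_0^tv(\tilde X_s)\,ds,$$
with two independent Poisson processes $U_\pm$. The diffusion has a similar expression, with Brownian motions in place of the centred Poisson processes, and these can be coupled within $O(\log T)$ up to time $T\le\kappa^2$. Let $\mathcal E$ be the resulting uniform distance between the martingale parts of $\tilde X$ and $Z$. As $v$ is decreasing, the two integrated drifts differ by $O(\mathcal E+\log T)$, and so do the time changes. The Brownian modulus of continuity then gives
$$\mathcal E\le C\log T+C\sqrt{(\mathcal E+\log T)\log T},$$
so that $\mathcal E=O(\log T)$. In general we replace $U_\pm$ by $2\dim\tor$ compound Poisson processes. This number does not depend on the increment, which is why the constants do not either.

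\section{Basic notations and definitions}\label{Notations}
Let $K$ be a simple, simply connected compact Lie group, $\g$ its complexified Lie algebra, and $\tor$ the Lie algebra of a maximal torus, of dimension $r$. We identify $\tor$ with its dual through the invariant inner product $(.\vert.)$ for which the highest root has squared length $2$. We write $R_+$ for the set of positive roots, $\rho$ for their half sum, $h^\vee$ for the dual Coxeter number, $W$ for the Weyl group, $P$ for the weight lattice and $P_+$ for the set of dominant weights. For $\gamma\in P_+$, the irreducible representation with highest weight $\gamma$ has dimension $\dim(\gamma)$, weight multiplicities $K_\gamma^\mu$ and character $\ch_\gamma(x)=\sum_\mu K_\gamma^\mu e^{2i\pi(\mu\vert x)}$. Taking the trace of the Casimir operator gives the classical identity
\begin{equation}\label{cov}
\frac1{\dim(\gamma)}\sum_\mu K_\gamma^\mu(\mu\vert v)^2=s_\gamma^2\vert v\vert^2,\qquad s_\gamma^2=\frac{(\gamma\vert\gamma+2\rho)}{\dim\g}.
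\end{equation}
For the adjoint representation it reads $\sum_{\alpha\in R_+}(\alpha\vert v)^2=h^\vee\vert v\vert^2$. The alcove and the Weyl denominator are
$$A=\{x\in\tor:0\le(\alpha\vert x)\le1\text{ for all }\alpha\in R_+\},\qquad\delta(x)=\prod_{\alpha\in R_+}\sin\pi(\alpha\vert x).$$
The function $\delta$ is anti-invariant under the group generated by the reflections in the walls of $A$, and $\Delta\delta=-4\pi^2\vert\rho\vert^2\delta$.

The alcove parametrizes the conjugacy classes of $K$. We normalize the Brownian motion on $K$ so that its generator acts on the character of highest weight $\sigma$ by $-2\pi^2(\vert\sigma+\rho\vert^2-\vert\rho\vert^2)$. Its conjugacy class is a diffusion $(a_t)$ in $A$, the \emph{radial Brownian motion}, whose law depends continuously on the starting point. Started from an interior point, it never hits the walls and it is the strong solution of
$$da_t=dB_t+\nabla\log\delta(a_t)\,dt,$$
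where $B$ is a standard Brownian motion in $\tor$. The radial process used in \cite{Def} for a group which is not simply connected is that of its universal cover, so nothing is lost by our assumption on $K$.

The letters $c$ and $C$ denote positive constants which depend only on $\g$ and may change from line to line. We let $\Vert f\Vert_T=\sup_{t\le T}\vert f_t\vert$, and $[t]$ is the integer part of $t$. For a nonnegative random variable $\zeta$ and $T\ge2$, we write
$$\zeta\preceq\log T\quad\text{if}\quad\P\big(\zeta>C(\log T+u)\big)\le e^{-u}\text{ for all }u\ge0.$$
Up to the constants, this is equivalent to $\E e^{c\zeta}\le T^C$. The property is preserved by sums of a bounded number of terms, and by maxima of at most $T^C$ terms.

We use the following theorem of Zaitsev \cite{Zaitsev}.
\begin{theo}\label{Zai}
Let $\xi$ be a centred random vector in $\R^j$ with identity covariance, such that $\E e^{\eta\vert\xi\vert}\le2$ for some $\eta>0$. For every integer $T\ge2$, the random walk $S$ with steps distributed as $\xi$ can be coupled with a standard Brownian motion $B$ so that
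$$\E\exp\big(c_1\max_{n\le T}\vert S_n-B_n\vert\big)\le T^{c_2},$$
where $c_1,c_2>0$ depend only on $j$ and $\eta$.
\end{theo}
Zaitsev states his result for a class $\mathcal A_j(\tau)$, $\tau\ge1$, defined by a bound on the third derivatives of $\log\E e^{(z\vert\xi)}$ in the complex ball of radius $1/\tau$, and his constants depend only on $j$ and $\tau$. By Cauchy's estimates, our hypothesis gives such a $\tau$ depending only on $j$ and $\eta$.

\begin{lem}\label{mart}
Let $M$ be a real local martingale started from $0$, with jumps bounded by $C$. If $\langle M\rangle_T\preceq\log T$, then $\Vert M\Vert_T\preceq\log T$.
\end{lem}
\begin{proof}
For small $c$, the processes $\exp(\pm cM-c^2\langle M\rangle)$ are supermartingales. Hence $\P(\Vert M\Vert_T>c\langle M\rangle_T+u/c)\le2e^{-u}$.
\end{proof}

\section{Fusion coefficients and Markov chains on an alcove}\label{Fusion}
Let $k\ge1$, $\kappa=k+h^\vee$, and let $P_+^k$ be the set of $\lambda\in P$ such that $\lambda+\rho$ is interior to $\kappa A$. Let $W_k$ be the group generated by the reflections in the walls of $\kappa A$. For $\lambda,\gamma,\beta\in P_+^k$, the fusion coefficient is given by the Kac--Walton formula
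\begin{equation}\label{KW}
N_{\lambda,\gamma}^\beta=\sum_{w\in W_k}\det(w)K_\gamma^{w(\beta+\rho)-(\lambda+\rho)},
\end{equation}
and it satisfies $0\le N_{\lambda,\gamma}^\beta\le K_\gamma^{\beta-\lambda}$. We refer to \cite[sections 4 and 5]{Def} for these two facts. The \emph{random walk with increment $\gamma$} is the Markov chain $(\Lambda_n)$ on $P_+^k$ with kernel
$$q_\gamma(\lambda,\beta)=N_{\lambda,\gamma}^\beta\frac{\chi_\beta(0)}{\chi_\lambda(0)\chi_\gamma(0)},\qquad\chi_\lambda(0)=\ch_\lambda(-\rho/\kappa)=\frac{\delta((\lambda+\rho)/\kappa)}{\delta(\rho/\kappa)}.$$

We fix $\gamma\ne0$ and take $s_\gamma$ as unit of length. Thus we let
$$\eps=\frac{s_\gamma}\kappa,\qquad\ell=\frac1\eps,\qquad X_n=\frac{\Lambda_n+\rho}{s_\gamma}.$$
The chain $X$ lives on a finite subset $\mathcal X$ of the interior $D$ of $\ell A$. Its kernel is denoted by $q$. Let $p$ be the probability measure which gives mass $K_\gamma^\mu/\dim(\gamma)$ to $\mu/s_\gamma$. It is $W$-invariant and centred, it has identity covariance by (\ref{cov}), and it is supported in the ball of radius $L=\sqrt{\dim\g}$. The steps of $X$ are therefore bounded by $L$. Our main theorem is trivial when $\ell$ is bounded, so \emph{we suppose that $\ell$ is larger than a constant depending only on $\g$}.

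Let $d(x)$ be the distance from $x\in D$ to the boundary, and
$$V=\min(1,d^{-2}),\qquad h(x)=\delta(x/\ell),\qquad b(x)=\nabla\log h(x)=\sum_{\alpha\in R_+}\phi((\alpha\vert x))\,\alpha,$$
where $\phi(u)=\frac\pi\ell\cot(\frac{\pi u}\ell)$. We have $d\le C\ell$, and every point of $D$ is within distance $C$ of a point where $d\ge1$. The smallest of the numbers $\sin(\pi(\alpha\vert x)/\ell)$ is comparable to $d(x)/\ell$. Moreover
\begin{equation}\label{hess}
-\nabla b(x)=\frac{\pi^2}{\ell^2}\sum_{\alpha\in R_+}\frac{\alpha\otimes\alpha}{\sin^2(\pi(\alpha\vert x)/\ell)}\ge\ell^{-2}\,\mathrm{Id},
\end{equation}
so that $\log h$ is concave. The equation for $\Delta\delta$ gives $\vert b\vert^2+\operatorname{div}b=-4\pi^2\vert\rho\vert^2\ell^{-2}$. It follows that
\begin{equation}\label{bounds}
\vert b\vert\le Cd^{-1},\qquad\vert\nabla b\vert\le Cd^{-2},\qquad d^{-2}\le C(\vert b\vert^2+\ell^{-2}).
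\end{equation}
Comparing the factors of $h$ one by one, we also get
\begin{equation}\label{ratio}
h(y)\le h(x)\big(1+C\vert y-x\vert/d(x)\big)^{\vert R_+\vert},\qquad x,y\in D.
\end{equation}
We define a truncated drift $\hat b$ by replacing $\phi$ with $\max(-\eta,\min(\eta,\phi))$. The constant $\eta>0$ depends only on $\g$ and is chosen so that $L\vert\hat b\vert\le1/(4r)$. Then $\hat b=b$ where $d\ge C$, and
\begin{equation}\label{trunc}
\vert\hat b\vert^2\le CV,\qquad\vert b-\hat b\vert\le Cd^{-2}.
\end{equation}
Below, anti-invariance refers to the group generated by the reflections in the walls of $D$.

\begin{lem}\label{kernel}
One has
$$q(x,y)=\bar p(x,y)\frac{h(y)}{\chi\,h(x)},\qquad x,y\in\mathcal X,$$
where $1-C\ell^{-2}\le\chi\le1$, and the following properties hold.
\begin{enumerate}
\item $0\le\bar p(x,y)\le p(y-x)$, and $\bar p(x,y)=p(y-x)$ if $d(x)>L$.
\item $\sum_y\bar p(x,y)f(y)=\sum_\mu p(\mu)f(x+\mu)$ for every anti-invariant function $f$.
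\item $\sum_\mu\big\vert q(x,x+\mu)-p(\mu)\big(1+(\hat b(x)\vert\mu)\big)\big\vert\le CV(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We take for $\bar p$ the fusion coefficients divided by $\dim(\gamma)$, and
$$\chi=\chi_\gamma(0)/\dim(\gamma)=\sum_\mu p(\mu)\cos(2\pi(\mu\vert\rho)/\ell).$$
If $d(x)>L$, only the identity contributes to (\ref{KW}), which gives (1). The images of $\mathcal X$ under the reflection group cover exactly once the points of $P/s_\gamma$ which lie on no reflecting hyperplane. As $f$ vanishes on these hyperplanes, (\ref{KW}) gives (2). Assertion (3) is trivial where $d$ is bounded. Where $d$ is large, $\hat b=b$, and (\ref{bounds}) gives $h(x+\mu)/h(x)=1+(b(x)\vert\mu)+O(d(x)^{-2})$. We conclude by (1), since $\ell^{-2}\le Cd^{-2}$.
\end{proof}

\section{The radial Brownian motion and its driving path}\label{Radial}
The rescaled process $Z_t=\ell a_{t/\ell^2}$ solves
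\begin{equation}\label{SDE}
Z_t=z+B_t+\int_0^tb(Z_s)\,ds,\qquad z\in D.
\end{equation}
By (\ref{hess}), two solutions driven by the same Brownian motion satisfy
\begin{equation}\label{contract}
\vert Z_t-Z'_t\vert\le e^{-t/\ell^2}\vert Z_0-Z'_0\vert.
\end{equation}
The next proposition allows the driving paths to differ. It is an analogue of the Lipschitz property of the Skorokhod map in a polyhedron \cite{DI}. Its proof bounds the length of a product of relaxed projections, a question studied in general in \cite{GT}. For a root system a direct argument is available.

\begin{prop}\label{Lip}
Let $F$ be $b$ or $\hat b$. Let $y,y'$ be c\`adl\`ag paths on $[0,T]$ with values in a compact subset of $D$, and write
$$y_t=f_t+\int_0^tF(y_s)\,ds,\qquad y'_t=f'_t+\int_0^tF(y'_s)\,ds.$$
Then $\Vert y-y'\Vert_T\le C\Vert f-f'\Vert_T$, where $C$ depends neither on $T$ nor on $\ell>0$.
\end{prop}
\begin{proof}
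The function $\phi$ and its truncation are nonincreasing and locally Lipschitz on $(0,\ell)$. Hence $F(y_s)-F(y'_s)=-H_s(y_s-y'_s)$, where
$$H_s=\sum_{\alpha\in R_+}c_\alpha(s)\,\alpha\otimes\alpha$$
and the $c_\alpha$ are bounded, measurable and nonnegative. Let $e=f-f'$ and $u=y-y'-e$, so that $u_0=0$ and $\dot u=-H(u+e)$. Fix $t\le T$ and a unit vector $v_t$, and solve $\dot v=Hv$ backwards on $[0,t]$. Then $\frac d{ds}(v\vert u)=-(\dot v\vert e)$, so
$$\vert(v_t\vert u_t)\vert\le\Vert e\Vert_T\int_0^t\vert\dot v_s\vert\,ds.$$
It remains to bound the length of $v$. Let
$$\Phi(v)=\sum_{\alpha\in R_+}\vert(\alpha\vert v)\vert=\max_{w\in W}(2w\rho\vert v).$$
Consider a time $s$ at which $\Phi(v)$ is differentiable and $\dot v=Hv$, and let $w$ attain the maximum at that time. The functions $\Phi(v)$ and $(2w\rho\vert v)$ have the same derivative at $s$. For $\alpha\in wR_+$ one has $(\alpha\vert v_s)\ge0$ and $(\alpha\vert2w\rho)\ge\vert\alpha\vert^2$. Therefore
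$$\frac d{ds}\Phi(v_s)=\sum_{\alpha\in R_+}c_\alpha(s)(\alpha\vert v_s)(\alpha\vert2w\rho)\ge\sum_{\alpha\in R_+}c_\alpha(s)\vert\alpha\vert^2\vert(\alpha\vert v_s)\vert\ge c\vert\dot v_s\vert.$$
This holds almost everywhere, so the length of $v$ is at most $C\Phi(v_t)\le C$.
\end{proof}
If $d(z)\ge1$, the constant path $z$ has driving path $z-tb(z)$, with $\vert b(z)\vert\le C$. The solution of (\ref{SDE}) thus satisfies
\begin{equation}\label{displ}
\Vert Z-z\Vert_T\le C(\Vert B\Vert_T+T).
\end{equation}

\section{Time spent near the walls}\label{Walls}
Let $\nu$ be a Poisson process of rate one, independent of $X$, and let $\tilde X_t=X_{\nu_t}$. The generator of $\tilde X$ is $q-\mathrm{Id}$. All the error terms in our coupling will be controlled by the following estimate.

\begin{prop}\label{occup}
Let $2\le T\le4\ell^2$. If $Z$ starts from a point $z$ such that $d(z)\ge1$, and $\tilde X$ starts from any point of $\mathcal X$, then
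$$\int_0^Td(Z_t)^{-2}\,dt\preceq\log T,\qquad\int_0^TV(\tilde X_t)\,dt\preceq\log T.$$
\end{prop}
We need two lemmas. The first one provides a Lyapunov function.

\begin{lem}\label{Lyap}
The function $f=h^{-1/2}$ satisfies $qf-f\le(-cV+C\ell^{-2})f$ on $\mathcal X$.
\end{lem}
\begin{proof}
Fix $x\in\mathcal X$ and let $\mu$ have law $p$. Given $\mu$, let $U=h(x+\mu)/h(x)$ with probability $\bar p(x,x+\mu)/p(\mu)$, and $U=0$ otherwise. Here $\bar p(x,y)=0$ for $y\notin\mathcal X$. Then $\E U=\chi\le1$, and
$$\chi\,\frac{qf(x)}{f(x)}=\E\sqrt U=\frac{1+\chi}2-\frac12\E(1-\sqrt U)^2.$$
As $\log h$ is concave, $U\le e^{(b(x)\vert\mu)}$. For a unit vector $v$, the variable $(v\vert\mu)$ is centred, has variance one and is bounded by $L$. Its negative part has mean at least $1/(2L)$, so $(v\vert\mu)\le-1/(4L)$ with probability at least $1/(4L^2)$. Taking $v$ in the direction of $b(x)$, we obtain $\E(1-\sqrt U)^2\ge c\min(1,\vert b(x)\vert^2)$. The lemma follows from (\ref{bounds}) and $\chi\ge1-C\ell^{-2}$.
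\end{proof}

When $\gamma$ is large, some points of $\mathcal X$ are very close to a wall, and $f$ is very large there. The second lemma shows that the walk leaves such points quickly. It is needed only for uniformity in $\gamma$.

\begin{lem}\label{escape}
There is $c>0$ such that, for $\ell$ large enough and every $x\in\mathcal X$,
$$\P_x\big(d(X_n)\ge c\text{ for some }n\le\vert R_+\vert\big)\ge c.$$
\end{lem}
\begin{proof}
Otherwise there is a sequence of triples $(k,\gamma,x)$ along which $\ell\to\infty$ and $\max_{n\le\vert R_+\vert}d(X_n)\to0$ in probability. All limits below are taken along this sequence. For $\alpha\in R_+$, let $t_\alpha$ be the one of $(\alpha\vert x)$ and $(\alpha\vert x)-\ell$ which is smaller in absolute value. After an extraction, $p$ converges weakly, $t_\alpha$ converges for $\alpha$ in a subset $R'$ of $R_+$, and $\vert t_\alpha\vert\to\infty$ for $\alpha\notin R'$. Let $j=\vert R'\vert$ and
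$$\Pi(y)=\prod_{\alpha\in R'}\big((\alpha\vert y)+t_\alpha\big),\qquad\varpi(y)=\prod_{\alpha\in R'}(\alpha\vert y),$$
and let $\Pi_\infty$ be the limit of $\Pi$. The set $R'\cup-R'$ consists of the roots for which the distance from $(\alpha\vert x)$ to $\ell\Z$ stays bounded, so it is stable under its own reflections. The polynomial $\varpi$ is anti-invariant under these reflections and of minimal degree, hence harmonic. The product formula for $h$ shows that a suitable nonzero multiple $H$ of $h(x+\cdot)$ can be written $H=\Pi G$, where $G\to1$ in $C^\infty_{\rm loc}$.

Let $\mathsf Tf(y)=\sum_\mu p(\mu)(f(y+\mu)-f(y))$. This operator preserves anti-invariant functions. Iterating lemma \ref{kernel} (2) from $h^3$, we get $\chi^n\E_x[h(X_n)^2]=(\mathrm{Id}+\mathsf T)^nh^3(x)/h(x)$. Thus
\begin{equation}\label{findiff}
\frac{\mathsf T^j(H^3)(0)}{H(0)}=\sum_{n=0}^j(-1)^{j-n}\binom jn\chi^n\,\E_x\big[H(X_n-x)^2\big].
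\end{equation}
The right hand side tends to $0$. Indeed $X_n-x$ is bounded, and $H$ is uniformly Lipschitz on bounded sets and vanishes on $\partial D-x$.

The function $\mathsf T^j(H^3)$ converges in $C^\infty_{\rm loc}$ to $\mathsf T_\infty^j(\Pi_\infty^3)$, where $\mathsf T_\infty$ is associated to the limit of $p$. By anti-invariance, it vanishes on the $j$ pairwise nonparallel hyperplanes on which $\Pi$ does. Dividing a function which vanishes on a hyperplane by the equation of that hyperplane preserves $C^\infty_{\rm loc}$ convergence, by Taylor's formula with integral remainder. After $j$ such divisions, we see that $\mathsf T^j(H^3)/H$ converges locally uniformly to $\mathsf T_\infty^j(\Pi_\infty^3)/\Pi_\infty$. On polynomials, $\mathsf T_\infty$ is $\frac12\Delta$ plus derivatives of higher order. So the numerator has degree at most $j$, and the quotient is the constant $c_\infty$ defined by $2^{-j}\Delta^j(\varpi^3)=c_\infty\varpi$.

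Let $\xi$ be a standard Gaussian vector. As $\varpi$ is harmonic and homogeneous, Gaussian integration by parts gives
$$0<\E\big[\varpi(\xi)^4\big]=\E\big[(\varpi(\partial)\varpi^3)(\xi)\big]=\frac1{2^jj!}\,\varpi(\partial)\Delta^j(\varpi^3).$$
Thus $c_\infty\ne0$, which contradicts (\ref{findiff}).
\end{proof}

\begin{proof}[Proof of proposition \ref{occup}]
Let $f=h^{-1/2}$. A direct computation and (\ref{bounds}) give
$$\tfrac12\Delta f+(b\vert\nabla f)=\big(-\tfrac18\vert b\vert^2+\pi^2\vert\rho\vert^2\ell^{-2}\big)f\le(-cd^{-2}+C\ell^{-2})f.$$
So, with $J_t=\int_0^td(Z_s)^{-2}ds$, the process $f(Z_t)e^{cJ_t-Ct/\ell^2}$ is a supermartingale. By the Cauchy--Schwarz inequality, (\ref{ratio}) and (\ref{displ}),
$$\big(\E e^{cJ_T/2}\big)^2\le\E\Big[e^{cJ_T}\frac{f(Z_T)}{f(z)}\Big]\,\E\Big[\Big(\frac{h(Z_T)}{h(z)}\Big)^{1/2}\Big]\le T^C.$$
If $\tilde X$ starts from a point $x$ with $d(x)\ge c$, the same argument applies, with lemma \ref{Lyap} and the bound $\vert\tilde X_T-x\vert\le L\nu_T$. For a general starting point, let $\tau$ be the first time at which $d(\tilde X)\ge c$. By lemma \ref{escape} and the Markov property, $\P(\tau>t)\le Ce^{-ct}$. We conclude with the strong Markov property, since
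$$\int_0^TV(\tilde X_t)\,dt\le\tau+\int_\tau^{\tau+T}V(\tilde X_t)\,dt.\qedhere$$
\end{proof}

\section{Strong approximation by the radial Brownian motion}\label{Strong}
Recall that $\kappa=k+h^\vee$ and $\eps=s_\gamma/\kappa$. In the following two statements nothing is assumed about the size of $\eps$.

\begin{theo}\label{main}
There is a constant $C$, depending only on $\g$, with the following property. Let $k\ge1$ and $\lambda,\gamma\in P_+^k$, with $\gamma\ne0$. The random walk $(\Lambda_n)$ with increment $\gamma$ started from $\lambda$, and the radial Brownian motion $(a_t)$ started from $(\lambda+\rho)/\kappa$, can be defined on the same probability space so that, for all $N\ge2$ and $u\ge0$,
$$\P\Big(\sup_{t\le N}\Big\vert\frac{\Lambda_{[t]}+\rho}\kappa-a_{\eps^2t}\Big\vert>C\eps(\log N+u)\Big)\le e^{-u}.$$
\end{theo}

\begin{theo}\label{lower}
There are constants $c,C>0$, depending only on $\g$, such that for every coupling of these two processes, and all integers $N\ge1$ and $m$ with $C\le m\le c/\eps$,
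$$\P\Big(\max_{n\le N}\Big\vert\frac{\Lambda_n+\rho}\kappa-a_{\eps^2n}\Big\vert<\eps m\Big)\le(1-e^{-Cm})^{[N/m]}.$$
In particular, with other constants, if $C\le N\le e^{c/\eps}$, this maximum is at least $c\,\eps\log N$ with probability at least $1-e^{-\sqrt N}$.
\end{theo}

For $N\ge e^{c/\eps}$, the bound $\eps\log N$ is at least of the order of the diameter of $A$. Theorem \ref{main} is obtained by repeated use of proposition \ref{block} below, which rests on two lemmas. The first one deals with the walk in continuous time, together with its number of jumps.

\begin{lem}\label{Poisson}
Let $x\in\mathcal X$ and let $T$ be an integer with $2\le T\le4\ell^2$. Let
$$\mathcal M_t=\Big(\tilde X_t-x-\int_0^t\hat b(\tilde X_s)\,ds,\ \nu_t-t\Big),$$
where $\tilde X_0=x$. One can couple $(\tilde X,\nu)$ with a standard Brownian motion $(B,B^0)$ in $\tor\times\R$ so that $\mathcal E=\Vert\mathcal M-(B,B^0)\Vert_T\preceq\log T$.
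\end{lem}
\begin{proof}
\textit{Decomposition of the steps.} Let $e_1,\dots,e_r$ be an orthonormal basis of $\tor$, and $e_{-i}=-e_i$. For $i\in\{\pm1,\dots,\pm r\}$ we let
$$p_i(\mu)=p(\mu)\Big(1+\frac{(e_i\vert\mu)}{2L}\Big),\qquad\omega_i(y)=\frac1{2r}+L(e_i\vert\hat b(y)).$$
Each $p_i$ is a probability measure between $\frac12p$ and $\frac32p$, with mean $e_i/(2L)$. We have $1/(4r)\le\omega_i\le1$, and
\begin{equation}\label{mix}
\sum_i\omega_i(y)=1,\qquad\sum_i\omega_i(y)p_i(\mu)=p(\mu)\big(1+(\hat b(y)\vert\mu)\big).
\end{equation}
Let $\Sigma_i=\sum_\mu p_i(\mu)\,(\mu,1)\otimes(\mu,1)$ and $\Sigma(y)=\sum_i\omega_i(y)\Sigma_i$. The same matrix computed with $p$ is the identity of $\tor\times\R$. Hence
\begin{equation}\label{Sigma}
\tfrac12\mathrm{Id}\le\Sigma_i\le\tfrac32\mathrm{Id},\qquad(1-L\vert\hat b\vert)\mathrm{Id}\le\Sigma\le(1+L\vert\hat b\vert)\mathrm{Id}.
\end{equation}

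\textit{Construction of the diffusion.} Choose $z$ with $d(z)\ge1$ and $\vert z-x\vert\le C$. Let the $\Xi_i$ be independent standard Brownian motions in $\tor\times\R$, and solve the system
\begin{gather*}
dM=\sum_i\sqrt{\omega_i(Z)}\,\Sigma_i^{1/2}d\Xi_i,\qquad d(B,B^0)=\Sigma(Z)^{-1/2}dM,\\
dZ=dB+b(Z)\,dt,
\end{gather*}
with $Z_0=z$ and $M,B,B^0$ started from $0$. Its coefficients are locally Lipschitz in $D$. By L\'evy's characterization, $(B,B^0)$ is a standard Brownian motion up to the exit time of $Z$. So $Z$ solves (\ref{SDE}), and this exit time is infinite. Let $\psi_i(t)=\int_0^t\omega_i(Z_s)ds$. Knight's theorem on orthogonal martingales \cite[theorem V.1.9]{RY} provides \emph{independent} standard Brownian motions $\Gamma_i$ in $\tor\times\R$ such that $\int_0^t\sqrt{\omega_i(Z)}\,d\Xi_i=\Gamma_i(\psi_i(t))$. Thus
\begin{equation}\label{repZ}
M_t=\sum_i\Sigma_i^{1/2}\Gamma_i(\psi_i(t)).
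\end{equation}
By (\ref{Sigma}) and (\ref{trunc}), the coordinates of $M-(B,B^0)=\int(\Sigma(Z)^{1/2}-\mathrm{Id})\,d(B,B^0)$ have brackets bounded by $C\int d(Z)^{-2}dt$. Proposition \ref{occup} and lemma \ref{mart} give
\begin{equation}\label{err1}
\Vert M-(B,B^0)\Vert_T+\int_0^T\vert b-\hat b\vert(Z_t)\,dt\preceq\log T.
\end{equation}

\textit{Construction of the walk.} Let $U_i$ be a compound Poisson process of rate one, with jumps $(\mu,1)$, where $\mu$ has law $p_i$. The centred process $\bar U_i(t)=U_i(t)-t(e_i/(2L),1)$ has covariance $t\Sigma_i$. Theorem \ref{Zai} applies to $\Sigma_i^{-1/2}\bar U_i(1)$, with constants depending only on $\g$, and oscillations over unit intervals have exponential tails. So there is a coupling such that
\begin{equation}\label{err2}
\Vert\bar U_i-\Sigma_i^{1/2}\Gamma_i\Vert_T\preceq\log T.
\end{equation}
On an enlarged space, we sample each $U_i$ from its conditional law given $\Gamma_i$ in this coupling, using independent randomness. The $U_i$ are then independent.

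We define $\tilde X$ from one jump to the next, starting from $x$, with the time changes $\varphi_i(t)=\int_0^t\omega_i(\tilde X_s)ds$. When one of the processes $U_i\circ\varphi_i$ jumps by $(\mu,1)$, we increase $\nu$ by one and call $\mu$ the proposed step. By lack of memory (see \cite[chapter 6]{EK}) and (\ref{mix}), proposals occur at rate one, and at the state $y$ they have law $p(\mu)(1+(\hat b(y)\vert\mu))$. Using fresh randomness and a maximal coupling, we turn the proposal into a step of law $q(y,y+\cdot)$, which $\tilde X$ performs. The pair $(\tilde X,\nu)$ has the required law.

By lemma \ref{kernel} (3), the step differs from the proposal with probability at most $CV(y)$. The number of such events thus has a compensator bounded by $C\int V(\tilde X)dt$. Let $E_t$ be the sum of the differences between steps and proposals up to time $t$. Each difference is at most $2L$, so proposition \ref{occup} and lemma \ref{mart} give
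\begin{equation}\label{err3}
\Vert E\Vert_T\preceq\log T.
\end{equation}
As $\sum_i\omega_i\,(e_i/(2L),1)=(\hat b,1)$, we have
\begin{equation}\label{repX}
\mathcal M_t=\sum_i\bar U_i(\varphi_i(t))+(E_t,0).
\end{equation}

\textit{Comparison.} Let $\mathcal R$ be the sum of $\vert x-z\vert$ and of the left hand sides of (\ref{err1}), (\ref{err2}) for all $i$, and (\ref{err3}). Let
$$G=\max_i\sup_{s,t\le T}\frac{\vert\Gamma_i(s)-\Gamma_i(t)\vert^2}{1+\vert s-t\vert}.$$
Then $\mathcal R\preceq\log T$. A union bound over pairs of integers and over unit intervals gives $G\preceq\log T$. Since $\varphi_i(t),\psi_i(t)\le t$, identities (\ref{repZ}) and (\ref{repX}) imply
$$\mathcal E\le\mathcal R+C\sqrt{G\,\big(1+\max_i\Vert\varphi_i-\psi_i\Vert_T\big)}.$$
We apply proposition \ref{Lip} to $\tilde X$ and $Z$, with $F=\hat b$. Their driving paths are $x$ plus the first component of $\mathcal M$, and $z+B+\int(b-\hat b)(Z)dt$. They differ by at most $\mathcal E+\mathcal R$. So $\Vert\tilde X-Z\Vert_T\le C(\mathcal E+\mathcal R)$, and by subtraction
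$$\Big\Vert\int_0^\cdot\big(\hat b(\tilde X_s)-\hat b(Z_s)\big)ds\Big\Vert_T\le C(\mathcal E+\mathcal R).$$
Now $\varphi_i-\psi_i$ is $L$ times a coordinate of this integral. We obtain
$$\mathcal E\le\mathcal R+C\sqrt{G(1+\mathcal E+\mathcal R)}.$$
As $\mathcal E$ is finite, $\mathcal E\le C(1+\mathcal R+G)$, and the lemma follows.
\end{proof}

The second lemma returns to discrete time.

\begin{lem}\label{discrete}
Let $x\in\mathcal X$ and let $N$ be an integer with $2\le N\le\lceil\ell^2\rceil$. The chain $X$ started from $x$ can be coupled with a standard Brownian motion $B'$ in $\tor$ so that
$$\max_{n\le N}\vert Y_n-B'_n\vert\preceq\log N,\qquad\text{where }Y_n=X_n-x-\sum_{j<n}\hat b(X_j).$$
\end{lem}
\begin{proof}
We use lemma \ref{Poisson} with $T=2N$, and we let $X$ be the sequence of the states of $\tilde X$ at the jumps of $\nu$. Let $\sigma_n=\inf\{t:t+B^0_t=n\}$ and $S_n=B_{\sigma_n}$. The increments of $(\sigma_n)$ are independent and identically distributed, with mean one and an exponential moment, and they are independent of $B$. So $S$ is a centred random walk whose steps have identity covariance and an exponential moment, and its law depends only on $r$. By theorem \ref{Zai}, we can attach to it a Brownian motion $B'$ such that $\max_{n\le N}\vert S_n-B'_n\vert\preceq\log N$.

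The process
$$M'_t=\sum_{j<\nu_t}\hat b(X_j)-\int_0^t\hat b(\tilde X_s)\,ds=\int_0^t\hat b(\tilde X_{s-})\,(d\nu_s-ds)$$
is a martingale in the filtration of $(\tilde X,\nu)$. By (\ref{trunc}), proposition \ref{occup} and lemma \ref{mart}, $\Vert M'\Vert_T\preceq\log T$. The first component of $\mathcal M_t$ is $Y_{\nu_t}+M'_t$. On the event $\{\sigma_N\le T\}$ we therefore have, for $n\le N$,
$$\vert Y_{\nu_{\sigma_n}}-S_n\vert\le\mathcal E+\Vert M'\Vert_T,\qquad\vert\nu_{\sigma_n}-n\vert\le\mathcal E.$$
The increments of $Y$ are bounded, so $\vert Y_n-S_n\vert\le C\mathcal E+\Vert M'\Vert_T$ on this event. Moreover $\P(\sigma_N>T)\le\P(B^0_{2N}<-N)\le e^{-N/4}$. Thus
$$\P\Big(\max_{n\le N}\vert Y_n-B'_n\vert>C(\log N+u)\Big)\le e^{-u}+e^{-N/4},$$
which is sufficient for $u\le N/4$. For $u>N/4$, we bound the maximum by $CN+\Vert B'\Vert_N$ and use the Gaussian tail of $\Vert B'\Vert_N$.
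\end{proof}

\begin{prop}\label{block}
In the coupling of lemma \ref{discrete}, the solution $Z$ of (\ref{SDE}) started from $x$ and driven by $B'$ satisfies $\sup_{t\le N}\vert X_{[t]}-Z_t\vert\preceq\log N$.
\end{prop}
\begin{proof}
By (\ref{contract}), we may replace the starting point of $Z$ by a point $z$ such that $d(z)\ge1$ and $\vert z-x\vert\le C$. We apply proposition \ref{Lip} with $F=\hat b$. The driving path of $t\mapsto X_{[t]}$ is within $C$ of $x+Y_{[t]}$, and that of $Z$ is $z+B'+\int(b-\hat b)(Z)dt$. Their uniform distance on $[0,N]$ is $\preceq\log N$, by lemma \ref{discrete}, (\ref{trunc}), proposition \ref{occup} and a union bound for the oscillations of $B'$ over unit intervals.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $\ell$ is bounded, any coupling works, because $A$ is bounded. Otherwise, for $j\ge0$, let
$$N_j=\min\big(2^{2^j},\lceil\ell^2\rceil\big),\qquad t_j=N_0+\dots+N_{j-1}.$$
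We construct $X$ and a Brownian motion on the intervals $[t_j,t_{j+1}]$ successively. On each of them, conditionally on the past, we use the coupling of lemma \ref{discrete} started from $X_{t_j}$. The resulting processes have the right laws. Let $Z$ be the solution of (\ref{SDE}) driven by this Brownian motion and started from $X_0$.

Let $\zeta_j$ be the uniform distance on $[t_j,t_{j+1}]$ between $X_{[t]}$ and the solution restarted from $X_{t_j}$ at time $t_j$. By proposition \ref{block}, the conditional expectation of $e^{c\zeta_j}$ given the past is at most $N_j^C$. By (\ref{contract}) and induction,
$$\Theta_j:=\sup_{t_j\le t\le t_{j+1}}\vert X_{[t]}-Z_t\vert\le\sum_{i\le j}v_{ij}\zeta_i,$$
where $v_{jj}=1$ and $v_{ij}=e^{-(t_j-t_{i+1})/\ell^2}$ for $i<j$. As $v_{ij}\le1$, successive conditioning and Jensen's inequality give
$$\log\E e^{c\Theta_j}\le C\sum_{i\le j}v_{ij}\log N_i.$$
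The indices $i$ such that $N_i=2^{2^i}$ contribute at most $2\log N_j$ to the sum. For the other indices $i<j$ we have $v_{ij}\le e^{-(j-i-1)}$, so the remaining terms contribute at most $3\log N_j$. Thus $\Theta_j\preceq\log N_j$.

If $t_j<N$, then $N_j\le N^2$, because $N_0=2$ and $N_j\le N_{j-1}^2\le t_j^2$ for $j\ge1$. There are at most $N$ such indices. Hence $\sup_{t\le N}\vert X_{[t]}-Z_t\vert\preceq\log N$. Multiplying by $\eps$ gives the theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
We compare increments over short windows, which is the classical argument of B\'artfai \cite{Bartfai}. The condition on $m$ forces $\ell$ to be large. Let $Z$ solve (\ref{SDE}) from any $y\in D$. The set $\{d\ge1\}$ is convex and has diameter at least $c\ell$. As $m\le c\ell$, it contains a segment $z+tv$, $0\le t\le m$, with $\vert z-y\vert\le C$ and $\vert v\vert=L+3$. The driving path of this segment is $z+f$, where
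$$f_t=tv-\int_0^tb(z+sv)\,ds,\qquad\vert\dot f\vert\le C.$$
By the Cameron--Martin formula and symmetry,
$$\P(\Vert B-f\Vert_m\le1)\ge e^{-Cm}\,\P(\Vert B\Vert_m\le1)\ge e^{-C'm}.$$
On this event, proposition \ref{Lip} gives $\vert Z_m-y\vert\ge(L+3)m-C\ge(L+2)m$.

By the Markov property of $Z$, with probability at least $1-(1-e^{-C'm})^{[N/m]}$ there is $i<[N/m]$ such that $\vert Z_{(i+1)m}-Z_{im}\vert\ge(L+2)m$. The chain $X$ moves by at most $Lm$ during this window. So $\vert X_n-Z_n\vert\ge m$ at one of its two ends, whatever the coupling. The last assertion follows by taking $m=[c\log N]$ with $c$ small.
\end{proof}

\section{Applications}\label{Applications}
We fix $T>0$ and $\mathsf p\in[1,\infty)$. We denote by $\mathrm{dist}$ either the Prokhorov distance or the $\mathsf p$-Wasserstein distance between laws of paths on $[0,T]$, for the uniform norm. The symbol $\asymp$ means that the ratio stays between two positive constants.

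\subsection{Increments depending on the level}
\begin{cor}\label{vary}
For $\eps$ small enough, with the starting points of theorem \ref{main},
$$\mathrm{dist}\Big(\Big(\frac{\Lambda_{[t/\eps^2]}+\rho}\kappa\Big)_{t\le T},\,(a_t)_{t\le T}\Big)\asymp\eps\log\frac1\eps,$$
with constants depending only on $\g$, $T$ and $\mathsf p$. If $k\to\infty$ and $\lambda/k\to x\in A$, the first process converges in distribution to the radial Brownian motion started from $x$ if and only if $\vert\gamma\vert/k\to0$.
\end{cor}
\begin{proof}
The estimate follows from theorems \ref{main} and \ref{lower} with $N$ of order $T/\eps^2$, using Strassen's theorem for the Prokhorov distance. As $\eps\asymp\vert\gamma\vert/k$, it implies the convergence when $\vert\gamma\vert/k\to0$. If $\eps\ge\eps_0$ along a subsequence, the paths are constant on $[0,\eps_0^2)$, which rules out convergence.
\end{proof}

\subsection{The rate in Defosseux's theorem}
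\begin{cor}
Fix a dominant weight $\gamma\ne0$. Let $\Lambda^{(n)}$ be the walk of level $[\sqrt n]$ with increment $\gamma$, and $a$ the radial Brownian motion, both started from $0$. As $n\to\infty$,
$$\mathrm{dist}\Big(\Big(\frac1{\sqrt n}\Lambda^{(n)}_{[nt]}\Big)_{t\le T},\,(a_{s_\gamma^2t})_{t\le T}\Big)\asymp\frac{\log n}{\sqrt n}.$$
\end{cor}
\begin{proof}
Replacing $\Lambda^{(n)}/\sqrt n$ by $(\Lambda^{(n)}+\rho)/\kappa$ costs $O(n^{-1/2})$. Let $\vartheta=n/\kappa^2=1+O(n^{-1/2})$. As in corollary \ref{vary}, the estimate holds if $a$ is replaced by the solution $y$ of
$$y_t=\frac\rho\kappa+\sqrt\vartheta\,B_t+\vartheta\int_0^t\nabla\log\delta(y_s)\,ds,$$
which is a radial Brownian motion run at speed $\vartheta$. For the drift $\nabla\log\delta$, the driving path of $y$ is
$$\frac\rho\kappa+\sqrt\vartheta\,B+(1-\vartheta^{-1})\Big(y-\frac\rho\kappa-\sqrt\vartheta\,B\Big).$$
Since $y$ is bounded, on $[0,s_\gamma^2T]$ this path is within $Cn^{-1/2}(1+\Vert B\Vert_{s_\gamma^2T})$ of $B$. By (\ref{contract}), we can realize $a$ as the uniform limit of the solutions driven by $B$ whose starting points tend to $0$. Proposition \ref{Lip} with $\ell=1$ then bounds $\Vert y-a\Vert_{s_\gamma^2T}$ by a constant times the same quantity. This contributes $O(\sqrt{\log n/n})$ to either distance, which is negligible.
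\end{proof}

\subsection{Random increments}
Let $\mathfrak m\ne\delta_0$ be a probability measure on $P_+^k$, and consider the chain with kernel $\sum_\gamma\mathfrak m(\gamma)q_\gamma$. Such chains include the walks with diagonal steps of \cite[section 6]{Def} which come from reducible representations. Let $(c_\gamma)$ be the probability vector proportional to $\mathfrak m(\gamma)\dim(\gamma)/\chi_\gamma(0)$, and let
$$s^2=\sum_\gamma c_\gamma s_\gamma^2,\qquad L\ge\max\{\vert\gamma\vert/s:\mathfrak m(\gamma)>0\}.$$
Take $s$ as unit of length, and define $p$, $\bar p$ and $\chi$ by averaging the previous ones with the weights $c_\gamma$. Then $p$ is $W$-invariant, has identity covariance and is supported in the ball of radius $L$, and lemma \ref{kernel} holds with the same proof. Sections \ref{Radial} to \ref{Strong} use nothing else about the walk. Theorems \ref{main} and \ref{lower} therefore hold for this chain, with $\eps=s/\kappa$ and with constants depending only on $\g$ and $L$.

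\begin{thebibliography}{99}
\bibitem{Bartfai} P. B\'artfai, \emph{Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation}, Studia Sci. Math. Hungar. 1 (1966), 161--168.
\bibitem{BT} A. Ben-Hamou and P. Tarrago, \emph{Universality of cutoff for independent random walks on the circle conditioned not to intersect}, arXiv:2512.24307.
\bibitem{Biane} Ph. Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields 89 (1991), 117--129.
\bibitem{BBO} Ph. Biane, Ph. Bougerol and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. 130 (2005), 127--167.
\bibitem{Def} M. Defosseux, \emph{Fusion coefficients and random walks in alcoves}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016); arXiv:1307.3830. The numbering refers to the arXiv version.
\bibitem{DI} P. Dupuis and H. Ishii, \emph{On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications}, Stochastics Stochastics Rep. 35 (1991), 31--62.
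\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.
\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago, \emph{Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion}, arXiv:2211.12836.
\bibitem{GT} C. S. G\"unt\"urk and N. T. Thao, \emph{Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements}, preprint, 2019.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF}, I and II, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131, and 34 (1976), 33--58.
\bibitem{Kurtz} T. G. Kurtz, \emph{Strong approximation theorems for density dependent Markov chains}, Stochastic Process. Appl. 6 (1978), 223--240.
\bibitem{Offret} Y. Offret, \emph{From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics}, arXiv:2603.03910.
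\bibitem{Prodhomme} A. Prodhomme, \emph{Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales}, arXiv:2010.06861.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, third edition, Springer, 1999.
\bibitem{Zaitsev} A. Yu. Zaitsev, \emph{Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Stat. 2 (1998), 41--108.
\end{thebibliography}
\end{document}
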